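\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Heat Release Series with Correlated Noise:\\ Noise Level Estimation and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ values of a deterministic signal of dimension at most $D$ and finite entropy, observed in stationary Gaussian noise. Both the dynamics and the noise spectrum are unknown. The noise correlations are only required to decay like $s^{-\beta}$ or faster in the lag $s$. We prove that the noise variance, and the whole noise autocovariance, can be estimated with error $(\ln N)^{-\max(1,\beta/2D)+o(1)}$. We also find how much slow noise can escape every method of analysis. If $\max(\beta,D)\ge4$, the smallest detectable variance of slow noise is $(\ln N)^{-\max(1,\beta/D)+o(1)}$. This exponent is exact. In this range, low-dimensional determinism improves the exponent precisely when $\beta>D$.
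\end{abstract}

\maketitle

\noindent{\bf
The heat released in an engine cylinder fluctuates on time scales from one cycle to hundreds of cycles. Standard estimates of the random share of these fluctuations are derived for uncorrelated noise, so slow random variations may be counted as dynamics. In the present paper we give an estimate which includes correlated noise and has a proven error bound. We then construct deterministic signals which imitate slow noise, and use them to locate the limit of any method. The limit depends on the dimension of the dynamics and on the decay of the noise correlations.
}

\section{Introduction}

Cycle-to-cycle variations of combustion limit the efficiency of spark ignition engines \cite{Hey}, and they have both deterministic and random causes \cite{Daw}. Kami\'nski {\it et al.} \cite{Kam} estimated the random part of heat release series by fitting the coarse-grained entropy formula of Urbanowicz and Ho\l yst \cite{Urb}. They found noise-to-signal ratios (NTS) of about $13\%$, $17\%$ and $25.5\%$ for three spark advance angles. Their data also contained slow modulations. They noted that the fit misses correlated noise, and they compared the three runs on the assumption that the resulting biases are similar.

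Related methods based on the correlation integral were given by Schreiber \cite{Sch} and Diks \cite{Dik}, and were developed further in Refs.~\onlinecite{Jay,Res}. They are derived for white noise and tested numerically. Rapp {\it et al.} \cite{Rap} found that filtered noise can look like low-dimensional chaos to the correlation integral, and Cencini {\it et al.} \cite{Cen} discussed how the distinction depends on resolution. Lehle \cite{Leh} treated exponentially correlated measurement noise added to a Markov process, provided the noise is much faster than the process. Recently, Dieball {\it et al.} \cite{Die} studied the different problem of recovering the drift and noise correlation time of a system driven by correlated noise.

Rigorous results come from deconvolution theory. Matias \cite{Mat} and Butucea and Matias \cite{But} obtained logarithmic rates for the noise level from independent observations. Gassiat {\it et al.} \cite{Gas} allow an unknown noise law, but need independent noise in two groups of coordinates. Shen \cite{She} found minimax rates for white noise when the law of the signal is known. We know of no earlier bounds which show how the dimension of an unknown dynamics affects the accuracy under an unknown noise spectrum. Such bounds are the subject of this paper.

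The paper has six sections. In Sec.~2 we describe the model and the moments measured from the series. In Sec.~3 we examine what these moments determine. In Sec.~4 we build deterministic imitations of slow noise. The main results follow in Sec.~5, and Sec.~6 contains remarks on what remains open.

\section{Model of Heat Release and Measured Moments}

We write the centred and rescaled heat release in cycle $i$ as
\begin{equation}
Q_i=x_i+\xi_i,\qquad i=1,\dots,N. \label{model}
\end{equation}
The signal $x=(x_i)_{i\ge1}$ is a fixed unknown sequence. Let $\mathcal N_n(\varepsilon)$ be the least number of balls of radius $\varepsilon$, in the maximum norm, which cover all delay vectors $\mathbf x_i=(x_i,\dots,x_{i+n-1})$. We assume
\begin{equation}
|x_i|\le1,\qquad \mathcal N_n(\varepsilon)\le B\,e^{Kn}\varepsilon^{-D}
\quad(n\ge1,\ 0<\varepsilon\le1). \label{cover}
\end{equation}
This is the box-counting form of the Grassberger--Procaccia scaling law \cite{Gra}.

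For example, suppose that a state space is covered by $B\varepsilon^{-D}$ balls of radius $\varepsilon$, that the map has Lipschitz constant $e^{K/D}$, and that the observable is $1$-Lipschitz with values in $[-1,1]$. Covering the states at radius $\varepsilon e^{-Kn/D}$ gives Eq.~(\ref{cover}). Periodic and quasiperiodic modulations can be included by adding their phases to the state. No stationarity or mixing of $x$ is required.

The noise $\xi$ is a stationary Gaussian sequence with mean zero and unknown autocovariance $c(s)=\mathbb E\,\xi_i\xi_{i+s}$, where
\begin{equation}
|c(s)|\le A(1+|s|)^{-\beta}. \label{decay}
\end{equation}
Long memory, $\beta\le1$, is allowed. The noise variance is $\sigma^2=c(0)$. As in Ref.~\onlinecite{Kam}, ${\rm NTS}=\sigma/\sigma_{DATA}$, where $\sigma_{DATA}$ is the observed standard deviation of the series.

The constants $A,\beta,D,K>0$ and $B\ge1$ are fixed. A pair $(x,c)$ obeying Eqs.~(\ref{cover}) and (\ref{decay}) is called a {\it model}. An autocovariance is called {\it slow} if its spectral measure is supported in $|\omega|\le\pi/2$, that is, on periods of at least four cycles. All statements are for large $N$. Thresholds and $o(1)$ terms are uniform over models.

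\begin{table}
\caption{\label{tab}Main symbols.}
\begin{tabular}{c|c}
\hline
bounds on dimension and entropy & $D$, $K$\\
decay exponent of noise correlations & $\beta$\\
auxiliary exponents & $\gamma=\min(\beta,1/2)$, \ $\beta_*=\max(\beta,D,4)$\\
logarithmic length of the series & $t=\ln N$\\
embedding dimension & $n$\\
polynomial degree & $m=\lfloor t/(\ln t)^2\rfloor$\\
largest lag used & $S=\lfloor e^{\sqrt t}\rfloor$\\
\hline
\end{tabular}
\end{table}

Further symbols are defined in Table~\ref{tab}. We shall often use that $t^{O(m)}=N^{o(1)}$, and that $S$ is $N^{o(1)}$ but exceeds every fixed power of $t$.

Fix $n$ and put $\mathbf Q_i=(Q_i,\dots,Q_{i+n-1})$. The {\it moment list} consists of the averages, over $S<i\le N-S$, of
\[
F(\mathbf Q_i)\qquad\text{and}\qquad Q_{i+s}F(\mathbf Q_i).
\]
Here $|s|\le S$, and $F$ runs through the monomials of degree at most $2m$ in variables $u_0,\dots,u_{n-1}$. The list has $N^{o(1)}$ entries.

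\begin{lemma}\label{conc}
With probability at least $1-N^{-\gamma/3}$, every entry of the list is within $N^{-\gamma/4}$ of its expectation.
\end{lemma}

\begin{proof}
By the Gaussian Poincar\'e inequality \cite{Bak}, the variance of an entry is at most its mean squared gradient times the operator norm of the noise covariance matrix. This norm is at most $\sum_{|s|<N}|c(s)|=O(N^{1-\gamma})$.

Each of the $N$ partial derivatives is $(N-2S)^{-1}$ times a sum of at most $2m+1$ products of at most $2m$ observations. By H\"older's inequality, such a product has $L^2$ norm at most $(1+2\sqrt{Am})^{2m}=N^{o(1)}$. The variance is therefore at most $N^{-\gamma+o(1)}$. Chebyshev's inequality and a union bound finish the proof.
\end{proof}

Two models are called {\it close} if their expected lists differ by at most $3N^{-\gamma/4}$ in every entry. Closeness in one embedding dimension implies closeness in all smaller ones.

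\section{Analysis of Moments}

Let $(x,c)$ and $(x',c')$ be close, and put
\[
\Delta=c'-c,\qquad T=\big(\Delta(j-l)\big)_{0\le j,l<n}.
\]
We want to show that $\Delta$ is small. As in moment methods for Gaussian mixtures \cite{Lin,Wu}, we remove the noise from polynomial moments. The difficulty is that $T$ can be indefinite, and that $\Delta$ can be almost constant across a delay vector. The extra factor $Q_{i+s}$ in the list deals with the second problem. It reaches long lags without lengthening the delay vector.

For a polynomial $p$, let $|p|$ be the sum of the absolute values of its coefficients. Let $\langle p\rangle$ and $\langle p\rangle'$ be the averages of $p(\mathbf x_i)$ and $p(\mathbf x'_i)$ over $S<i\le N-S$. Define a norm by
\[
\|p\|^2=\langle p^2\rangle+\eta|p|^2,\qquad \eta=N^{-\gamma/5}.
\]
For a $k$-dimensional subspace $W\subset\mathbb R^n$, let $\mathcal P_W$ be the space of polynomials of degree at most $m$ in the linear forms $a\cdot u$, $a\in W$. It has dimension $\binom{m+k}{k}$ and is closed under each derivative $\partial_j$.

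\begin{lemma}\label{stein}
If the quadratic form $T$ is nonnegative on $W$, then for $p,q\in\mathcal P_W$ and $|s|\le S$,
\begin{equation}
\Big|\sum_{j=0}^{n-1}\Delta(s-j)\,\langle\partial_j(pq)\rangle\Big|\le3\|p\|\,\|q\|. \label{key}
\end{equation}
\end{lemma}

\begin{proof}
For a symmetric matrix $U$, let $H_U=\exp(\frac12\sum U_{jl}\partial_j\partial_l)$ act on polynomials. These operators commute with each other and with derivatives. If $U\ge0$, then $H_U$ averages over a Gaussian shift with covariance $U$.

Let $\Sigma=(c(j-l))_{0\le j,l<n}$. For $\deg P\le2m$ put $F=H_{-\Sigma}P$. Summing the finite exponential series gives
\[
|F|\le\sum_{r\le m}\frac{(2Am^2)^r}{r!}\,|P|\le N^{o(1)}|P|.
\]
The expected averages of $F(\mathbf Q_i)$ in the two models are $\langle P\rangle$ and $\langle H_TP\rangle'$. Hence
\begin{equation}
\big|\langle P\rangle-\langle H_TP\rangle'\big|\le N^{-\gamma/4+o(1)}|P|. \label{first}
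\end{equation}
By Gaussian integration by parts \cite{Ste}, the expected averages of $Q_{i+s}F(\mathbf Q_i)$ are
\[
\langle x_{i+s}P\rangle+\sum_jc(s-j)\langle\partial_jP\rangle
\quad\text{and}\quad
\langle x'_{i+s}H_TP\rangle'+\sum_jc'(s-j)\langle H_T\partial_jP\rangle'.
\]
Subtract these and apply Eq.~(\ref{first}) to each $\partial_jP$. This gives
\[
\Big|\sum_j\Delta(s-j)\langle\partial_jP\rangle\Big|
\le|\langle x_{i+s}P\rangle|+|\langle x'_{i+s}H_TP\rangle'|+\eta|P|.
\]

Take $P=pq$. The first and third terms on the right are each at most $\|p\|\|q\|$. On polynomials in the forms $a\cdot u$, $a\in W$, the operator $H_T$ is a Gaussian average, because $T\ge0$ on $W$. By the Cauchy--Schwarz inequality, the second term is therefore at most $(\langle H_Tp^2\rangle'\langle H_Tq^2\rangle')^{1/2}$. By Eq.~(\ref{first}) this is at most $\|p\|\|q\|$.
\end{proof}

A first bound needs no information about the dynamics. Exchanging the models if necessary, assume $\Delta(0)\ge0$. Let $W$ be the first coordinate axis and take $p=q=(u_0+2)^m$. Since $1\le x_i+2\le3$ and $\eta9^m\le1$, we have
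\[
\langle\partial_0p^2\rangle\ge\tfrac{2m}{3}\langle p^2\rangle,\qquad \|p\|^2\le2\langle p^2\rangle.
\]
Equation~(\ref{key}) for $|s|\le S$, and Eq.~(\ref{decay}) for $|s|>S$, now give
\begin{equation}
\max_s|\Delta(s)|\le9/m=t^{-1+o(1)}. \label{basic}
\end{equation}

To do better we use the covering bound. For a sequence $f$ and $a\in\mathbb R^n$, write $(a*f)(s)=\sum_ja_jf(s-j)$, and put
\[
\rho_n(f)=\min_{|a|_\infty=1}\ \max_{|s|\le S}|(a*f)(s)|.
\]
This number is small when some filter of length $n$ nearly annihilates $f$. The next proof uses the dimension count of the polynomial method \cite{Gut}.

\begin{lemma}\label{core}
Fix $n$, $r>0$ and an integer $k>D(r+2)$. If two models are close and $T$ is semidefinite on a subspace $W$ of dimension $k$, then $\rho_n(\Delta)<t^{-r}$.
\end{lemma}

\begin{proof}
We may assume $T\ge0$ on $W$. Suppose that $\rho_n(\Delta)\ge t^{-r}$. Then Eq.~(\ref{key}) gives $|\langle\partial_j(pq)\rangle|\le3t^r\|p\|\|q\|$ for every $j$. Take $q=\partial_jp$, and use $(\partial_jp)^2=\partial_j(p\,\partial_jp)-p\,\partial_j^2p$ and $|\partial_jp|\le m|p|$. We obtain
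\[
\|\partial_jp\|^2\le(3t^r+m)\|p\|\,\|\partial_jp\|+\|p\|\,\|\partial_j^2p\|.
\]
Induction on the degree gives $\|\partial_jp\|\le(\deg p)(3t^r+m)\|p\|$. Thus for every multi-index $\lambda$ and every $p\in\mathcal P_W$,
\begin{equation}
\|\partial^\lambda p\|\le\Gamma^{|\lambda|}\|p\|,\qquad\Gamma=t^{r+2}. \label{markov}
\end{equation}

Cover the vectors $\mathbf x_i$ at radius $\varepsilon=1/(3n\Gamma)$. This needs $O(t^{D(r+2)})$ balls, whereas $\dim\mathcal P_W=t^{k-o(1)}$. So some nonzero $p\in\mathcal P_W$ vanishes at all the centres. Expand $p$ about $\mathbf x_i$ and evaluate at the centre of a ball containing $\mathbf x_i$. This gives
\[
|p(\mathbf x_i)|\le\sum_{\lambda\ne0}\frac{\varepsilon^{|\lambda|}}{\lambda!}\,|\partial^\lambda p(\mathbf x_i)|.
\]
By Eq.~(\ref{markov}), $\langle p^2\rangle^{1/2}\le(e^{1/3}-1)\|p\|\le\|p\|/2$. Hence $\|p\|^2\le2\eta|p|^2$.

Next expand each $\partial^\lambda p$ about $\mathbf x_i$, evaluate at the origin, and average over $i$. Since $|\mathbf x_i|_\infty\le1$,
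\[
|p|=\sum_\lambda\frac{|\partial^\lambda p(0)|}{\lambda!}
\le\sum_{\lambda,\mu}\frac{\|\partial^{\lambda+\mu}p\|}{\lambda!\,\mu!}
\le e^{2n}\Gamma^m\|p\|.
\]
The two bounds give $1\le2\eta e^{4n}\Gamma^{2m}=N^{-\gamma/5+o(1)}$, which is false.
\end{proof}

Every symmetric $n\times n$ matrix is semidefinite on a subspace of dimension $\lceil n/2\rceil$. To use Lemma~\ref{core}, we therefore need lower bounds on $\rho_n$. The first comes from the decay of correlations.

\begin{lemma}\label{excite}
Fix $n$ and $\kappa>0$. If $|f(s)|\le2A(1+|s|)^{-\beta}$ and $\max|f|\ge t^{-\kappa}$, then $\rho_n(f)\ge t^{-\kappa(1+n/\beta)}$.
\end{lemma}

\begin{proof}
Put $\theta=\max|f|$ and $L=2\lceil(4nA/\theta)^{1/\beta}\rceil=O(t^{\kappa/\beta})$. Then $|f(s)|\le\theta/2n$ for $|s|\ge L/2$. The maximum is thus attained at some $s_0$ with $|s_0|<L/2$.

Identify a nonzero filter with the polynomial $a(z)=\sum a_jz^j=a_k\prod_{j=1}^k(z-z_j)$, where $k<n$. Define
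\[
b(z)=a_k\prod_j(z-z_j^L),\qquad q(z)=b(z^L)/a(z),\qquad \Pi=\prod_j\max(1,|z_j|).
\]
Multiplying the bounds for the separate factors gives $|q|\le L^k\Pi^{L-1}$ and $|a|\le2^k|a_k|\Pi$. By Jensen's formula, the geometric mean of $|b(z)|$ on the unit circle is $|a_k|\Pi^L$; compare Ref.~\onlinecite{Mah}. So the largest coefficient $b_l$ satisfies $|b_l|\ge|a_k|\Pi^L/n$. Now
\[
|(q*a*f)(s_0+lL)|=\Big|\sum_jb_jf\big(s_0+(l-j)L\big)\Big|\ge|b_l|\theta/2,
\]
because each term with $j\ne l$ is at most $|b_l|\theta/2n$. The left side involves $a*f$ only at lags $|s|\le nL\le S$. Dividing by $|q|$, we find
\[
\max_{|s|\le S}|(a*f)(s)|\ge\frac{\theta\,|a_k|\Pi}{2nL^k}\ge\frac{\theta\,|a|}{2n(2L)^{n-1}}.
\]
This is at least a constant times $t^{-\kappa-\kappa(n-1)/\beta}|a|_\infty$, which proves the claim.
\end{proof}

The second bound separates a white component from a slow one.

\begin{lemma}\label{white}
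Fix $r>0$ and $n>2D(r+3)$. Suppose that two models are close and $\Delta(s)=g(s)+b\,\delta_{s0}$, where $g$ is a slow autocovariance and $b$ is real. Then $|b|\le t^{-r}$.
\end{lemma}

\begin{proof}
Fix a nonzero smooth even function on the circle which is nonnegative and vanishes for $|\omega|\le\pi/2$. Let $\psi$ be its sequence of Fourier coefficients. Then $\psi*g=0$, so $\psi*(a*\Delta)=b\,\psi*a$.

Let $|a|_\infty=1$. The matrix $(\psi(j-l))_{0\le j,l<n}$ is positive definite. Hence $|(\psi*a)(s)|\ge1/C$ for some $0\le s<n$, with $C$ independent of $a$. Since $\psi$ decays rapidly and $a*\Delta$ is bounded, it follows that $\rho_n(\Delta)\ge|b|/C'-C'/S$ for a constant $C'$.

If $|b|>t^{-r}$, then $\rho_n(\Delta)\ge t^{-r-1}$. This contradicts Lemma~\ref{core} with $k=\lceil n/2\rceil$.
\end{proof}

\section{Deterministic Imitation of Slow Variations}

We now show that some slow noise can be moved into the signal with almost no change in the law of the data. The construction combines Abel--Gontcharoff interpolation \cite{Gon} with the Gaussian rounding used in lattice cryptography \cite{Pei}. We expand the slow noise in its derivatives and round the coefficients to integers. The coefficients are renewed one at a time, so that a short delay vector depends on few of them.

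\begin{proposition}\label{imit}
Fix $0<d<D$, and let $\zeta$ be Gaussian white noise of fixed variance $\sigma_0^2\in(0,A/2]$. There are a slow stationary Gaussian sequence $G$, of variance $\tau^2=t^{-\beta_*/d-o(1)}$, and random sequences $x,x'$ with the following properties.

(i) The sequences $x,x',G,\zeta$ are independent. Every realization of $x$ and $x'$ obeys Eq.~(\ref{cover}), and the autocovariance of $G+\zeta$ obeys Eq.~(\ref{decay}).

(ii) The total variation distance between the laws of the first $N$ terms of $x+\zeta$ and of $x'+G+\zeta$ tends to zero.
\end{proposition}

\begin{proof}
{\it The slow noise.} Put
\[
\Lambda=\lceil\log_2(t+1)\rceil,\quad M=2^\Lambda-1,\quad h=\lceil(\ln t)^2\rceil,\quad
v=(9t)^{-1/d},\quad w=\frac{v}{12e\Lambda h}.
\]
Let $\chi$ be the Fourier transform of a fixed smooth even probability density supported in $[-1,1]$. Then $\chi(0)=1$ and $|\chi(u)|\le C_0(1+|u|)^{-\beta}$ for some $C_0$. Let $G(u)$, $u\in\mathbb R$, be the centred stationary Gaussian process with covariance $\tau^2\chi(wu)$, where
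\[
\tau^2=Aw^{\beta_*}/2C_0=t^{-\beta_*/d-o(1)}.
\]
Its spectrum lies in $[-w,w]$, its paths are smooth, and ${\rm Var}\,G^{(j)}\le\tau^2w^{2j}$. Since $1+w|s|\ge w(1+|s|)$, its covariance is at most $\frac A2(1+|s|)^{-\beta}$ in absolute value. Thus $G+\zeta$ obeys Eq.~(\ref{decay}).

{\it Renewal times.} Divide the derivative orders $0\le j<M$ into groups $l=0,\dots,\Lambda-1$. Group $l$ contains the orders $j=2^l-1+k$ with $0\le k<2^l$. Such an order is renewed at the integer times congruent to $h(l+\Lambda k)$ modulo $L_l=2^l\Lambda h$. Note that $L_l\le(j+1)\Lambda h$. Exactly one order is renewed at each multiple of $h$, and none at other times.

Let $\nu_j=\nu_j(i)$ be the last renewal time of order $j$ not after $i$. Within group $l$, the ages $i-\nu_j$ lie in $[0,L_l)$. As $j$ increases they fall in steps of $\Lambda h$, with at most one upward jump. Their total variation in the group is therefore at most $2L_l$, and entering the group adds at most $L_l$. If order $j-1$ is in group $l$, then $2^l\le j$. Hence for $1\le j\le M$,
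\begin{equation}
V_j:=|i-\nu_0|+\sum_{k=1}^{j-1}|\nu_k-\nu_{k-1}|\le6L_l\le6j\Lambda h. \label{var}
\end{equation}

{\it Expansion.} Repeated use of the fundamental theorem of calculus gives
\[
G(i)=\sum_{j<M}G^{(j)}(\nu_j)P_j(i)+E_i,\qquad
P_j(i)=\int_{\nu_0}^{i}\!du_1\int_{\nu_1}^{u_1}\!du_2\cdots\int_{\nu_{j-1}}^{u_{j-1}}\!du_j .
\]
Here $P_0=1$, and $E_i$ is the $M$-fold integral with integrand $G^{(M)}(u_M)$.

We have $|P_j(i)|\le V_j^j/j!$. This is Gontcharoff's bound, and it follows by induction from $|u_1-\nu_1|\le|u_1-\nu_0|+|\nu_0-\nu_1|$. With Minkowski's inequality, the same induction bounds the $L^2$ norm of $E_i$ by $\tau w^MV_M^M/M!$. Equation~(\ref{var}) and $M\ge t$ then give
\begin{equation}
w^j|P_j(i)|\le(v/2)^j,\qquad
\mathbb E\sum_{i=1}^NE_i^2\le N\tau^2(v/2)^{2M}\to0. \label{gont}
\end{equation}

At most $N+M\le2N$ pairs $(j,\nu_j(i))$ occur for $1\le i\le N$. For a vector $Z$ indexed by these pairs, define
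\begin{equation}
(\Phi Z)_i=\frac{\tau}{\sqrt t}\sum_{j<M}w^jP_j(i)\,Z_{j,\nu_j(i)}. \label{Phi}
\end{equation}
We extend this to $i>N$ by setting all other coefficients to zero. Put $z_{j,\nu}=\sqrt t\,G^{(j)}(\nu)/(\tau w^j)$. These variables have variance at most $t$, and $(\Phi z)_i=G(i)-E_i$ for $i\le N$.

Consider the first $N$ rows of $\Phi$. By Eq.~(\ref{gont}), the absolute row sums are at most $2\tau/\sqrt t$. A column of order $j$ has at most $(j+1)\Lambda h$ nonzero entries, so its absolute sum is at most $\Lambda h\tau/\sqrt t$. The squared operator norm is at most the product of these two bounds, whence
\begin{equation}
t\|\Phi\|_{\rm op}^2\le2\Lambda h\tau^2\le\sigma_0^2. \label{op}
\end{equation}

{\it Rounding.} Let $\varphi_u$ be the centred normal density with variance $u$. Given $z$, draw the coordinates of an integer vector $Z$ independently, with $\mathbb P(Z_{j,\nu}=k)$ proportional to $\varphi_t(k-z_{j,\nu})$. Draw $Z'$ independently in the same way, with $z$ replaced by $0$.

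Let $\Xi$ be an independent vector with law $N(0,tI)$. Given $z$, a coordinate of $Z+\Xi$ has the following density at $y$, with indices suppressed:
\begin{align*}
\frac{\sum_k\varphi_t(k-z)\varphi_t(y-k)}{\sum_k\varphi_t(k-z)}
&=\varphi_{2t}(y-z)\,\frac{\sum_k\varphi_{t/2}\big(k-\frac{y+z}2\big)}{\sum_k\varphi_t(k-z)}\\
&=\varphi_{2t}(y-z)\big(1+O(e^{-\pi^2t})\big).
\end{align*}
The last step is Poisson summation, and it is uniform in $y$ and $z$. There are at most $2N$ coordinates. So $Z+\Xi$ is within $O(N^{-8})$ of $z+\sqrt2\,\Xi$ in total variation, and likewise $Z'+\Xi$ is within $O(N^{-8})$ of $\sqrt2\,\Xi$.

By Eq.~(\ref{op}), the first $N$ terms of $\zeta$ can be written as $\Phi\Xi$ plus an independent Gaussian vector. Therefore $\Phi Z+\zeta$ is within $O(N^{-8})$ of $\Phi z+\Phi Z'+\zeta$. Replacing $\Phi z$ by $G$ changes the latter law by at most $\mathbb E(\sum_iE_i^2)^{1/2}/\sigma_0$, which tends to zero.

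In each coordinate, the events $|z|>2t$, $|Z-z|>2t$ and $|Z'|>2t$ have probability $O(e^{-2t})$. Conditioning all coordinates of $Z$ and $Z'$ to lie in $[-4t,4t]$ thus changes their laws by $O(1/N)$. Let $x$ and $x'$ be fresh independent copies of $\Phi Z$ and $\Phi Z'$ under this conditioning. Then (ii) holds.

{\it Dimension and entropy.} It remains to prove Eq.~(\ref{cover}) for $\Phi Z$, whenever $Z$ has integer coordinates in $[-4t,4t]$. Put
\[
R=8\tau\sqrt t\le v^{(\beta_*-d)/2}<1.
\]
The inequality holds because $9t=v^{-d}$ and $w/v\to0$. The term of order $j$ in Eq.~(\ref{Phi}) is at most $Rv^j2^{-j-1}$ in absolute value. Hence $|(\Phi Z)_i|\le R$, and one ball suffices when $\varepsilon\ge R$.

Otherwise write $\varepsilon=Rv^y$ with $y>0$. To specify a delay vector within $\varepsilon$, it is enough to specify its coefficients of order $j$ within $4tv^{y-j}$. For $j\ge y$ we use the value $0$. For $j<y$ the number of values needed is at most
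\[
\min\big(9t,\lceil v^{-(y-j)}\rceil\big)\le2v^{-\min(d,\,y-j)}.
\]

For the orders $j<y$, the functions $P_j$ and the pattern of renewals have a common period of at most $(y+1)\Lambda h$. We first specify the starting time modulo this period. We then specify one coefficient of each order at the start of the vector. Finally we specify the coefficients renewed inside the vector, of which there are at most $1+n/h$. For every $n$ this gives
\[
\mathcal N_n(\varepsilon)\le(y+1)\Lambda h\;2^{y+2}\,v^{-f(y)}\,(9t)^{n/h},
\]
where
\[
f(y)=\min(d,y)+\sum_{0\le j<y}\min(d,y-j).
\]
The first term of $f$ accounts for the first renewed coefficient.

Put $y_0=\min(d,y)$ and $Y=y+(\beta_*-d)/2$. Comparing the terms $j\ge1$ with an integral, we get
\[
f(y)\le2y_0+\int_0^y\min(d,u)\,du=dy+y_0\Big(2-d+\frac{y_0}2\Big)
\le dy+\frac{y_0(4-d)}2\le dY.
\]
Since $v$ is a negative power of $9t$ and $\Lambda h=O((\ln t)^3)$, we have, uniformly in $y$,
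\[
(y+1)\Lambda h\,2^{y+2}\le4\Lambda h(2e)^y\le v^{-(D-d)Y}.
\]
Also $(9t)^{1/h}\le e^K$ and $\varepsilon\le v^Y$. Thus $\mathcal N_n(\varepsilon)\le e^{Kn}v^{-DY}\le e^{Kn}\varepsilon^{-D}$.
\end{proof}

\section{Estimation of Noise Level and Detection of Slow Noise}

We now define the estimate. The expected moment lists of all models form a bounded subset of a finite-dimensional space. Choose in advance finitely many models whose lists approximate this set within $N^{-\gamma/4}$ in the maximum norm. Among them, select the one whose list is nearest to the measured list. Call its autocovariance $\hat c$, and put $\hat\sigma^2=\hat c(0)$. On the event of Lemma~\ref{conc}, the selected model is close to the true one.

\begin{theorem}\label{est}
(a) Let $0<\kappa<\max(1,\beta/2D)$. For a sufficiently large fixed $n$ and for every model, with probability at least $1-N^{-\gamma/3}$,
\begin{equation}
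|\hat\sigma^2-\sigma^2|\le\max_s|\hat c(s)-c(s)|\le(\ln N)^{-\kappa}. \label{main}
\end{equation}

(b) Let $\kappa>\beta_*/D$. For every estimator of $\sigma^2$, there is a model in which the error exceeds $(\ln N)^{-\kappa}$ with probability at least $1/2-o(1)$.
\end{theorem}

\begin{proof}
(a) We must show that close models have $\max|\Delta|\le t^{-\kappa}$. For $\kappa<1$ this follows from Eq.~(\ref{basic}). For $\kappa<\beta/2D$, put $r=\kappa(1+n/\beta)$ and take $n$ so large that $n/2>D(r+2)$. Lemma~\ref{core} with $k=\lceil n/2\rceil$ gives $\rho_n(\Delta)<t^{-r}$. Lemma~\ref{excite} then gives $\max|\Delta|<t^{-\kappa}$.

(b) We use Le Cam's comparison of two mixtures \cite{Tsy}. Choose $d<D$ with $\beta_*/d<\kappa$ and apply Proposition~\ref{imit}. Then $\tau^2>2t^{-\kappa}$. The two laws in that proposition are mixtures of models with noise variances $\sigma_0^2$ and $\sigma_0^2+\tau^2$, respectively. No value of the estimator is within $t^{-\kappa}$ of both variances. Its failure probabilities under the two mixtures therefore add up to at least $1-o(1)$. Some model in one of the mixtures has failure probability at least $1/2-o(1)$.
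\end{proof}

Dividing Eq.~(\ref{main}) by $\sigma_{DATA}^2$ bounds the error of ${\rm NTS}^2$. With probability tending to one, two runs are thus ranked correctly whenever their values of ${\rm NTS}^2$ differ by more than the sum of these bounds. Their noise spectra may be different, and no assumption of equal bias is needed.

Our second result concerns the situation raised in Ref.~\onlinecite{Kam}, in which slow noise may be present in addition to white noise. Consider two hypotheses about a model:
\begin{align*}
\mathcal H_0&:\quad c(s)=\sigma_w^2\delta_{s0};\\
\mathcal H_1&:\quad c(s)=\sigma_w^2\delta_{s0}+g(s),\quad g\text{ a slow autocovariance},\quad g(0)\ge(\ln N)^{-\kappa}.
\end{align*}
The signal, the white level $\sigma_w^2\ge0$ and the function $g$ are all unknown.

\begin{theorem}\label{det}
(a) If $0<\kappa<\max(1,\beta/D)$, there is a test whose error probability is at most $N^{-\gamma/3}$ in every model of either hypothesis.

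(b) If $\kappa>\beta_*/D$, then for every test the two worst-case error probabilities add up to at least $1-o(1)$.

In particular, when $\max(\beta,D)\ge4$, the smallest detectable variance of slow noise is
\begin{equation}
(\ln N)^{-\max(1,\,\beta/D)+o(1)}. \label{sharp}
\end{equation}
\end{theorem}

\begin{proof}
(a) Accept $\mathcal H_0$ if the distance from the measured list to the set of expected lists under $\mathcal H_0$ is at most $N^{-\gamma/4}$. On the event of Lemma~\ref{conc}, this test can fail only if a model $(x,c)$ of $\mathcal H_0$ is close to a model $(x',c')$ of $\mathcal H_1$. For such a pair,
\[
\Delta(s)=g(s)+b\,\delta_{s0},\qquad g(0)\ge t^{-\kappa},\qquad |g(s)|\le A(1+|s|)^{-\beta}.
\]
We show that this is impossible if the list has a sufficiently large fixed embedding dimension.

If $\kappa<1$, Lemma~\ref{white} gives $|b|\le1/t$. Equation~(\ref{basic}) then gives $g(0)\le9/m+1/t<t^{-\kappa}$, a contradiction.

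If $\kappa<\beta/D$, put $r=\kappa(1+n/\beta)$ and choose $n>D(r+3)$. Compute the list in a dimension which is at least $n$ and large enough for Lemma~\ref{white} to give $|b|\le t^{-2r-1}$. By Lemma~\ref{excite}, $\rho_n(g)\ge t^{-r}$. Since $g$ is an autocovariance, the Cauchy--Schwarz inequality gives
\[
g(0)\sum_{j,l=0}^{n-1}a_ja_l\,g(j-l)\ge\max_s|(a*g)(s)|^2\ge t^{-2r}|a|_\infty^2.
\]
The smallest eigenvalue of the matrix $(g(j-l))$ is thus at least $t^{-2r}/(An)$, which exceeds $|b|$. So $T\ge0$ on the whole of $\mathbb R^n$. Moreover $\rho_n(\Delta)\ge t^{-r}-|b|\ge t^{-r-1}$. This contradicts Lemma~\ref{core} with $k=n$.

(b) Choose $d$ as in the proof of Theorem~\ref{est}(b). The two laws in Proposition~\ref{imit} are then mixtures over $\mathcal H_0$ and $\mathcal H_1$, and their total variation distance tends to zero.

Finally, $\beta_*/D=\max(1,\beta/D)$ when $\max(\beta,D)\ge4$.
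\end{proof}

\section{Remarks and Conclusions}

The level of additive Gaussian noise can be estimated together with its correlations, without knowledge of the dynamics and without a small-noise approximation. Boundedness of the signal alone gives the error $(\ln N)^{-1+o(1)}$. For $\beta>2D$, finite dimension gives a strictly better exponent. Exponentially decaying correlations obey Eq.~(\ref{decay}) for every $\beta$, so for them every power of $1/\ln N$ is attainable.

When only a power-law bound on the correlations is known, no method converges faster than a fixed power of $1/\ln N$. This holds for arbitrarily small $K>0$. The signals which prove it are orbits of deterministic systems. Indeed, take the closure of the shifts of a sequence obeying Eq.~(\ref{cover}), with the metric $\sup_{j\ge0}e^{-j}|x_{j+1}-x'_{j+1}|$. The shift is a Lipschitz map on this compact set, and Eq.~(\ref{cover}) with $n=\lceil\ln(2/\varepsilon)\rceil$ bounds its box dimension by $D+K$.

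The detection exponent in Eq.~(\ref{sharp}) is exact. The estimation exponent in Theorem~\ref{est} is exact, and equal to one, when $D\ge\max(\beta,4)$. For $\beta>D$ and $\beta\ge4$, we have only located the best estimation exponent between $\max(1,\beta/2D)$ and $\beta/D$. The loss arises because the difference of two covariance matrices need be semidefinite on only half of the embedding space. The exact exponents for $\max(\beta,D)<4$ also remain open.

The results are asymptotic. They do not give a numerical error bar for the $10^4$ cycles of Ref.~\onlinecite{Kam}, and we have not reanalysed those data. The estimator uses the bounds $A,\beta,B,D,K$, and we make no claim about its computational cost. Non-Gaussian noise, and noise which feeds back into the dynamics through the residual gases, lie outside the model studied here.

\begin{thebibliography}{99}

\bibitem{Hey} J.B. Heywood, {\it Internal Combustion Engine Fundamentals} (McGraw-Hill, New York 1988).

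\bibitem{Daw} C.S. Daw, M.B. Kennel, C.E.A. Finney and F.T. Connolly, {\it Phys. Rev.} E {\bf 57}, 2811 (1998).

\bibitem{Kam} T. Kami\'nski, M. Wendeker, K. Urbanowicz and G. Litak, {\it Chaos} {\bf 14}, 461 (2004); arXiv:nlin/0312067.

\bibitem{Urb} K. Urbanowicz and J.A. Ho\l yst, {\it Phys. Rev.} E {\bf 67}, 046218 (2003).

\bibitem{Sch} T. Schreiber, {\it Phys. Rev.} E {\bf 48}, R13 (1993).

\bibitem{Dik} C. Diks, {\it Phys. Rev.} E {\bf 53}, R4263 (1996).

\bibitem{Jay} A.W. Jayawardena, P. Xu and W.K. Li, {\it Chaos} {\bf 18}, 023115 (2008).

\bibitem{Res} J.F. Restrepo and G. Schlotthauer, {\it Phys. Rev.} E {\bf 94}, 012212 (2016).

\bibitem{Rap} P.E. Rapp, A.M. Albano, T.I. Schmah and L.A. Farwell, {\it Phys. Rev.} E {\bf 47}, 2289 (1993).

\bibitem{Cen} M. Cencini, M. Falcioni, E. Olbrich, H. Kantz and A. Vulpiani, {\it Phys. Rev.} E {\bf 62}, 427 (2000).

\bibitem{Leh} B. Lehle, {\it Phys. Rev.} E {\bf 83}, 021113 (2011); arXiv:1010.5641.

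\bibitem{Die} C. Dieball, L. Rydin Gorj\~ao, K. Lehnertz and D. Witthaut, arXiv:2611.41547 (2026).

\bibitem{Mat} C. Matias, {\it ESAIM Probab. Stat.} {\bf 6}, 271 (2002).

\bibitem{But} C. Butucea and C. Matias, {\it Bernoulli} {\bf 11}, 309 (2005).

\bibitem{Gas} \'E. Gassiat, S. Le Corff and L. Leh\'ericy, {\it Ann. Statist.} {\bf 50}, 303 (2022).

\bibitem{She} Z. Shen, arXiv:2609.33008 (2026).

\bibitem{Gra} P. Grassberger and I. Procaccia, {\it Phys. Rev.} A {\bf 28}, 2591 (1983).

\bibitem{Bak} D. Bakry, I. Gentil and M. Ledoux, {\it Analysis and Geometry of Markov Diffusion Operators} (Springer, Cham 2014).

\bibitem{Lin} B.G. Lindsay, {\it Ann. Statist.} {\bf 17}, 722 (1989).

\bibitem{Wu} Y. Wu and P. Yang, {\it Ann. Statist.} {\bf 48}, 1981 (2020).

\bibitem{Ste} C.M. Stein, {\it Ann. Statist.} {\bf 9}, 1135 (1981).

\bibitem{Gut} L. Guth, {\it Polynomial Methods in Combinatorics} (AMS, Providence 2016).

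\bibitem{Mah} K. Mahler, {\it Mathematika} {\bf 7}, 98 (1960).

\bibitem{Gon} W. Gontcharoff, {\it Ann. Sci. \'Ec. Norm. Sup.} {\bf 47}, 1 (1930).

\bibitem{Pei} C. Peikert, in {\it Advances in Cryptology -- CRYPTO 2010}, Lecture Notes in Computer Science {\bf 6223}, 80 (2010).

\bibitem{Tsy} A.B. Tsybakov, {\it Introduction to Nonparametric Estimation} (Springer, New York 2009).

\end{thebibliography}
\end{document}
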